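\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Rspace}{{\mathbb R}}
\newcommand{\Exp}[1]{{\mathbb E}[{#1}]}
\newcommand{\card}[1]{{\#}{#1}}
\newcommand{\ceiling}[1]{{\left\lceil #1 \right\rceil}}
\newcommand{\floor}[1]{{\left\lfloor #1 \right\rfloor}}
\newcommand{\scal}[2]{{\langle #1, #2 \rangle}}
\newcommand{\Del}[1]{{\rm Del}(#1)}
\newcommand{\Overlay}{{\rm Vor}(A_j \mid j \in \sigma)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On Counting Chromatic Delaunay Cells by Recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Color $n$ points in $\Rspace^d$ at random with $s+1$ colors, where $d$ and $s$ are constants.
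  Biswas, Cultrera di Montesano, Draganov, Edelsbrunner, and Saghafian proved that the chromatic Delaunay mosaic, and with it the overlay of the mono-chromatic Voronoi tessellations, has expected size $O(n^{\ceiling{d/2}})$.
  We give a simpler proof, whose core is one double count.
  The points that define a cell lie in a ball from whose interior some color is missing, and we use this color to mark them.
  The proof needs neither bounds on $k$-sets nor the estimate of a series.
  It is self-contained and covers sets that are not in general position.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:1}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Chromatic Delaunay mosaics serve the topological analysis of data in which several kinds of points share the same space, such as different types of cells in a tissue.
Reani and Bobrowski \cite{ReBo23} gave the construction for two colors, and Biswas et al.\ \cite{BCDES} for any number.
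For $s+1$ colors in $\Rspace^d$, the mosaic lives in dimension $s+d$, so one may fear that each new color makes it much larger.
The main theorem of \cite{BCDES}, Theorem~4.2 there, says that a random coloring costs only a constant factor over the worst-case bound for one color.

\medskip
The proof in \cite{BCDES} associates a vertex of the overlay with a stack of concentric spheres, one per color, and observes that the largest sphere encloses no point of its own color.
It then groups the vertices by the number, $k$, of points on or inside this sphere, bounds each group with the theorem of Clarkson and Shor on $k$-sets \cite{ClSh89}, and sums over $k$ against an exponentially decreasing probability.
Finally, it passes from vertices to cells, assuming general position throughout.
An earlier argument by Sharir, for two colors and general Voronoi diagrams in the plane, follows a similar plan; see \cite[Theorem~3.1]{Set09}.

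We keep the observation about the largest sphere and replace the rest by three steps:
\begin{itemize}
  \item deform the largest sphere until it passes through $d+1$ points, and split every color into a light and a dark shade;
  \item using the color that is missing inside the sphere, paint these $d+1$ points dark and the other points that define the cell light;
  \item observe that the $d+1$ points now form an ordinary Delaunay simplex of the dark points of this color, and that the light points inside the sphere reveal the cell, up to a constant number of choices.
\end{itemize}
The number of points inside the sphere plays no role.
For a reader who grants general position and the classic bound on the size of a Delaunay mosaic, as \cite{BCDES} does, the argument consists of Lemmas~\ref{lem:missing} and \ref{lem:recoloring}.
We nevertheless prove the classic bound, following Seidel \cite{Sei95}, and we remove the assumption of general position.
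Comparing with a random sample is the principle behind \cite{ClSh89}, and the two shades are akin to the double sampling implicit in \cite{ChFr90}.
The contribution of this paper is the recoloring that turns this comparison into a direct count.
We do not revisit the results of \cite{BCDES} on Delone sets, dense sets, and Poisson point processes.

\medskip \noindent \textbf{Outline.}
Section~\ref{sec:2} recalls two classic facts.
Section~\ref{sec:3} describes the cells to be counted and deals with degenerate sets.
Section~\ref{sec:4} gives the recoloring argument and derives the theorem.
Section~\ref{sec:5} closes with a consequence and two questions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}
\label{sec:2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $A$ is a set of $n \geq 2$ points in $\Rspace^d$.
Nothing in this section is new.

\subsection{Spheres and Linear Inequalities}
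\label{sec:2.1}

As usual, we linearize spheres by lifting \cite{EdSe86}.
Fix \emph{heights}, $h \colon A \to \Rspace$.
Given an affine function, $f \colon \Rspace^d \to \Rspace$, we say that $a \in A$ is \emph{inside}, \emph{on}, or \emph{outside} $f$ if $h(a) < f(a)$, $h(a) = f(a)$, or $h(a) > f(a)$, respectively.
The \emph{standard heights} are $h(a) = \|a\|^2$.
For them, and for $f(a) = 2 \scal{x}{a} + r^2 - \|x\|^2$, the three words have their usual meaning for the sphere with center $x$ and radius $r$.
We allow other heights only in order to break ties.

\begin{lemma}[Tight Solutions]
  \label{lem:tight}
  If a finite system of inequalities, $\scal{z}{v_i} \leq b_i$, has a solution, then it has one for which the $v_i$ of the tight inequalities span the same linear space as all the $v_i$.
\end{lemma}
\begin{proof}
  Take a solution with as many tight inequalities as possible.
  If their vectors span a smaller space, we can move in a direction that keeps them tight and increases some other $\scal{z}{v_i}$.
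  Stopping when the first additional inequality becomes tight gives a contradiction.
\end{proof}

\subsection{Delaunay Simplices}
\label{sec:2.2}

For a set $T$ of $d+1$ affinely independent points of $A$, let $f_T$ be the unique affine function that agrees with $h$ on $T$.
We call $T$ a \emph{Delaunay simplex} of $B \subseteq A$ if $T \subseteq B$ and no point of $B$ is inside $f_T$, and we write $M(B)$ for the number of these simplices.
The following lemma and its proof are due to Seidel \cite{Sei95}.

\begin{lemma}[Asymptotic Upper Bound]
  \label{lem:upper}
  Suppose no affine function has more than $d+1$ points of $A$ on it.
  Then $M(B) \leq 2 n^{\ceiling{d/2}}$ for every $B \subseteq A$.
\end{lemma}
\begin{proof}
  The affine functions with $f(b) \leq h(b)$ for all $b \in B$ form a polyhedron in $\Rspace^{d+1}$, whose vertices correspond to the Delaunay simplices of $B$.
  Exactly $d+1$ inequalities are tight at a vertex, so it has $d+1$ edges, each obtained by relaxing one of them.
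  Choose an upward direction that is orthogonal to no edge.
  At each vertex, some $\floor{d/2}+1$ edges all go up or all go down.
  The vertex is then the unique lowest or highest point of the face on which the other $\ceiling{d/2}$ inequalities stay tight.
  Hence, it is determined by $\ceiling{d/2}$ points of $B$ and one bit.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Chromatic Complexes}
\label{sec:3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\sigma = \{0,1,\ldots,s\}$, let $\chi \colon A \to \sigma$ be a coloring, and set $A_j = \chi^{-1}(j)$.
We recall the two complexes studied in \cite{BCDES}.
The \emph{overlay}, $\Overlay$, consists of the full-dimensional intersections of Voronoi domains, one from each non-empty $A_j$, together with their faces.
The \emph{chromatic Delaunay mosaic}, $\Del{\chi}$, is the Delaunay mosaic of the points $(u_{\chi(a)}, a) \in \Rspace^s \times \Rspace^d$, where $u_0, \ldots, u_s$ are the vertices of the standard $s$-simplex.

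\subsection{Stacks and Contact Sets}
\label{sec:3.1}

A \emph{stack} is a list of affine functions with a common linear part, $f_j(a) = \scal{x}{a} + t_j$ for $j \in \sigma$.
One should think of concentric spheres.
The stack \emph{touches} $a$ if $a$ is on $f_{\chi(a)}$, and it is \emph{empty} if no $a \in A$ is inside $f_{\chi(a)}$.
A \emph{contact set} of $\chi$ is the set of all points touched by an empty stack, and $N(\chi, h)$ is the number of contact sets.

For the standard heights, each of the two complexes has at most $N(\chi,h)$ cells.
Given a cell of the overlay, pick a point in its relative interior, and for each color the largest sphere around this point that encloses no point of that color.
(For an unused color, any sphere will do.)
This is an empty stack, and its contact set determines the cell, which is the intersection of the Voronoi domains of the touched points, each taken within its own color.
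Given a cell of $\Del{\chi}$, pick an empty sphere that passes through its vertices and no other points, say with center $(y,x)$ and radius $r$.
The vertices then correspond to the contact set of the empty stack $f_j(a) = 2 \scal{x}{a} + r^2 - \|x\|^2 - \|u_j - y\|^2$.

\subsection{Breaking Ties}
\label{sec:3.2}

Call the heights \emph{generic} if no affine function has more than $d+1$ points on it and, whatever the coloring, no stack touches more than $d+s+1$ points.
The next lemma is a form of the familiar fact that perturbing the heights refines a regular subdivision \cite{DRS10}.

\begin{lemma}[Generic Heights]
  \label{lem:generic}
  For any heights $h$, there are generic heights $g$ such that $N(\chi,h) \leq N(\chi,g)$ for all colorings $\chi$.
\end{lemma}
\begin{proof}
  Write a stack as $z = (x, t_0, \ldots, t_s) \in \Rspace^{d+s+1}$, and let $v_a$ be $a$ followed by the unit vector of its color, so that $f_{\chi(a)}(a) = \scal{z}{v_a}$.
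  Any $d+s+2$ of the $v_a$ satisfy a non-trivial linear relation, and a stack can touch these points only if their heights satisfy the same relation.
  The same applies to $d+2$ points on an affine function, using the vectors $(a,1)$.
  The non-generic heights thus lie in finitely many linear hyperplanes of $\Rspace^A$.
  For $w$ outside these hyperplanes, $g = h + \varepsilon w$ is generic for all small $\varepsilon > 0$.

  Fix $\chi$, and let $D$ be the contact set of an empty stack $z$ for $h$.
  The system $\scal{y}{v_a} \leq w(a)$, $a \in D$, is solved by any $y$ whose last $s+1$ coordinates are sufficiently negative.
  By Lemma~\ref{lem:tight}, it has a solution $y$ that is tight precisely on a set $D' \subseteq D$ whose vectors span the same space as those of $D$.
  For small $\varepsilon$, the stack $z + \varepsilon y$ is empty for $g$ and has contact set $D'$.
  One $\varepsilon$ serves all of the finitely many pairs $(\chi, D)$.

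  It remains to see that $D \mapsto D'$ is injective.
  If $D_1' = D_2'$, then $z_1$ and $z_2$ both touch this set, so $z_1 - z_2$ is orthogonal to its vectors and hence to $v_a$ for all $a \in D_1 \cup D_2$.
  Both stacks therefore touch $D_1 \cup D_2$, which gives $D_1 = D_2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting Cells}
\label{sec:4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{random coloring} gives the points independent and uniformly distributed colors.
In the two lemmas of this section, we assume that the affine hull of $A$ is $\Rspace^d$ and that the heights are generic.

\subsection{Every Cell Has a Missing Color}
\label{sec:4.1}

We start from the largest sphere of a stack, as in \cite{BCDES}, and deform it into one that is determined by points of $A$.

\begin{lemma}[Missing Color]
  \label{lem:missing}
  For every contact set $D$ of $\chi$, there are a color $j$ and a set $T$ of $d+1$ affinely independent points of $A$ such that all points of $D \setminus T$ are inside $f_T$, and no point of color $j$ is inside $f_T$.
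\end{lemma}
\begin{proof}
  Take an empty stack with contact set $D$, and let $f_j$ be its largest function.
  The points of $D$ are inside or on $f_j$, and the points of color $j$ are outside or on $f_j$.
  Consider the affine functions $f$ with
  \begin{align}
    f(a) \geq h(a) ~\text{ for all $a$ inside or on $f_j$}, \qquad
    f(a) \leq h(a) ~\text{ for all $a$ outside or on $f_j$}.
  \end{align}
  This system is solved by $f_j$, and its vectors, $\pm (a,1)$, span $\Rspace^{d+1}$.
  By Lemma~\ref{lem:tight}, it has a solution of the form $f_T$.
  No point of color $j$ is inside $f_T$, and no point of $D$ is outside.
  By genericity, only the points of $T$ are on $f_T$.
\end{proof}

\subsection{The Missing Color Marks the Cell}
\label{sec:4.2}

We now compare the contact sets with the Delaunay simplices of a random subset.

\begin{lemma}[Recoloring]
  \label{lem:recoloring}
  Let $\chi \colon A \to \sigma$ be a random coloring, and let $B$ contain each point of $A$ independently with probability $1/(2s+2)$.
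  Then
  \begin{align}
    \Exp{N(\chi,h)} &\leq (s+1) (4s+4)^{2d+s+2} \cdot \Exp{M(B)} .
  \end{align}
\end{lemma}
\begin{proof}
  A \emph{labeling} gives each point a color and a shade, \emph{light} or \emph{dark}, so there are $2s+2$ labels.
  Let $X$ be the set of pairs $(\psi, D)$ in which $\psi$ is a labeling and $D$ is a contact set of its underlying coloring.
  Let $Y$ be the set of triples $(\varphi, j, T)$ in which $\varphi$ is a labeling, $j$ is a color, and $T$ is a Delaunay simplex of the dark points of color $j$.
  Averaging over the $(2s+2)^n$ labelings, we have
  \begin{align}
    \card{X} = (2s+2)^n \cdot \Exp{N(\chi,h)} , \qquad
    \card{Y} = (2s+2)^n \cdot (s+1) \, \Exp{M(B)} .
  \end{align}
  Given $(\psi, D) \in X$, choose $j$ and $T$ as in Lemma~\ref{lem:missing}.
  Obtain $\varphi$ from $\psi$ by giving all points of $D \cup T$ the color $j$, dark on $T$ and light on $D \setminus T$.
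  Before this change, no point inside $f_T$ had color $j$.
  Afterwards, the points of color $j$ inside $f_T$ are therefore exactly those of $D \setminus T$, and they are all light.
  It follows that $(\varphi, j, T)$ belongs to $Y$, and that this triple determines the set $D \cup T$.

  By genericity, $D \cup T$ has at most $(d+s+1) + (d+1)$ points.
  To recover $(\psi, D)$ from the triple, it suffices to know for each of them its old label and whether it belongs to $D$, which leaves $4s+4$ possibilities per point.
  Hence, $\card{X} \leq (4s+4)^{2d+s+2} \cdot \card{Y}$.
\end{proof}

Combining the lemmas, we get the theorem of Biswas et al.\ for arbitrary finite sets.

\begin{theorem}[Expected Size]
  \label{thm:main}
  For any set $A$ of $n \geq 2$ points in $\Rspace^d$ and a random coloring $\chi \colon A \to \sigma$, the expected number of cells in $\Overlay$, and also in $\Del{\chi}$, is at most
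  \begin{align}
    2 (s+1) (4s+4)^{2d+s+2} \cdot n^{\ceiling{d/2}} .
  \end{align}
  For constant $d$ and $s$, this is $O(n^{\ceiling{d/2}})$.
\end{theorem}
\begin{proof}
  By Section~\ref{sec:3.1}, it suffices to bound $\Exp{N(\chi,h)}$.
  Contact sets depend only on the restrictions of the stacks to the affine hull of $A$, and the claimed bound increases with $d$, so we may assume that this hull is $\Rspace^d$.
  By Lemma~\ref{lem:generic}, we may also assume that the heights are generic.
  Now apply Lemma~\ref{lem:recoloring}, and bound $M(B)$ with Lemma~\ref{lem:upper}.
\end{proof}

As noted in \cite{BCDES}, points on the moment curve show that the exponent cannot be lowered.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{sec:5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Lemma~\ref{lem:recoloring} holds for each point set individually, so better bounds for the Delaunay mosaics of its subsets carry over to the chromatic mosaic.
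For example, Erickson \cite{Eri05} proved that the Delaunay triangulation of a set in $\Rspace^3$ has size $O(\Delta^3)$, where $\Delta$ is the ratio of the largest to the smallest distance.
Passing to a subset does not increase this ratio.
If the standard heights are generic and $s$ is constant, then a random coloring of such a set has a chromatic Delaunay mosaic of expected size $O(\Delta^3)$, which is linear in $n$ for $\Delta = O(n^{1/3})$.
We end with two questions.
\begin{itemize}
  \item Does Lemma~\ref{lem:recoloring} remain true, with another constant, if $B$ is sampled with probability $1/(s+1)$?
  This would compare the chromatic mosaic with the mosaic of a single color class.
  \item Can the recoloring be applied to pairs of cells, so as to bound the variance of the size of the overlay, as asked in \cite{BCDES}?
\end{itemize}

\end{document}
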